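\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ccG}{\mathscr{G}}
\newcommand{\ccK}{\mathscr{K}}
\newcommand{\redd}{\mathrel{\searrow^{\!d}}}

\begin{document}

\title{Simple-homotopy of flag complexes\\ in terms of dominated edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Boulet, Fieux and Jouve says that the s-homotopy type of a finite graph and the simple-homotopy type of its flag complex determine each other, and that the same is true of a finite complex and the inclusion graph of its simplices. We give a short, self-contained proof of both statements (Theorem \ref{main}). The main step, invariance under barycentric subdivision, is reduced to one observation: in the complex of families of simplices whose union is a simplex, the edges $\{\sigma,\tau\}$ with incomparable ends can be deleted by increasing size of $\sigma\cup\tau$, each being dominated by $\sigma\cup\tau$ (Proposition \ref{union}). We end with a comparison with earlier arguments.
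\end{abstract}

\section*{Introduction}

The cliques of a graph $G$ form a simplicial complex $\Delta(G)$, and the complexes obtained in this way are the flag complexes. An elementary collapse may turn a flag complex into one which is not flag, so it is not obvious that simple-homotopy can be described by operations on graphs. Boulet, Fieux and Jouve (\cite[Theorem 2.10]{bfj}) proved that it can: it is enough to add and delete vertices whose open neighborhood is dismantlable. Their theorem parallels one of Barmak and Minian for posets (\cite{bm08}). Dochtermann and Matsushita (\cite{dm}) have used it to identify the resulting equivalence relation with the graph homotopy of \cite{cyy}.

The substantial point in the proof is the comparison of a graph with its barycentric subdivision. This has been done either through a mapping cylinder (\cite{bfj}) or through a suitable sequence of edge subdivisions (\cite{ln}, \cite{knill}). The purpose of this paper is to do it more simply. We take the cliques of $G$ as vertices and join two of them when their union is a clique. Deleting dominated vertices from this graph gives $G$, and deleting dominated edges gives the barycentric subdivision of $G$. The same few lines apply to an arbitrary complex, so they also prove the classical invariance of the simple-homotopy type under barycentric subdivision, which is quoted in \cite{bfj}. No outside result is used in our proofs.

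In Section \ref{sec_dom}, we check that the deletion of a dominated vertex or edge preserves the simple-homotopy type of a complex and the s-homotopy type of a graph.

In Section \ref{sec_main}, we express by such deletions the three operations involved in the theorem: removal of an s-dismantlable vertex, collapse, and barycentric subdivision. The theorem follows. The new argument is in \S\ref{sec_bd}.

In Section \ref{sec_rel}, we indicate where the ingredients come from, in particular what is due to Kozlov (\cite{kozlov}) and to Knill (\cite{knill}), and what has been simplified.

\subsection*{Definitions, notations}

We write $\ccG$ for the finite graphs and $\ccK$ for the finite simplicial complexes, both taken up to isomorphism. Simplices and cliques are nonempty sets of vertices.

For a vertex $x$ of $G\in\ccG$, the closed neighborhood $N_G[x]$ consists of $x$ and its neighbors, and the open neighborhood is $N_G(x)=N_G[x]\setminus\{x\}$. A set of vertices is identified with the subgraph it induces. The vertex $x$ is {\sl dominated} by $z\neq x$ if $N_G[x]\subseteq N_G[z]$. A graph is {\sl dismantlable} if successive deletions of dominated vertices bring it to a single vertex. For instance, a {\sl cone on $z$}, that is, a graph $G$ with $N_G[z]=G$, is dismantlable. Following \cite{bfj}, we call $x$ {\sl s-dismantlable} if $N_G(x)$ is dismantlable. Two graphs have the same {\sl s-homotopy type}, written $[G]_s=[H]_s$, if they are connected by additions and deletions of s-dismantlable vertices.\footnote{Loops, which are allowed in \cite{bfj}, may be ignored. They affect neither neighborhoods nor cliques, and a looped vertex can be exchanged for an unlooped copy by one addition and one deletion of a dominated vertex.}

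If $\sigma$ is the only simplex of $K\in\ccK$ strictly containing the simplex $\tau$, the removal of $\sigma$ and $\tau$ is an {\sl elementary collapse}. We write $K\searrow L$ for a sequence of elementary collapses. The equivalence relation they generate is {\sl simple-homotopy}, written $[K]_s=[L]_s$.

The vertices of the graph $\Gamma(K)$ are the simplices of $K$, two distinct simplices being adjacent when they are comparable for inclusion. The {\sl barycentric subdivision} of $K$ is $K'=\Delta(\Gamma(K))$; its simplices are the chains of simplices of $K$.

\section{Dominated vertices and edges}\label{sec_dom}

\subsection{Definitions}

The following notion is that of \cite{bm12} for vertices and of \cite{bp} for edges.

\begin{definition}
Let $\alpha$ be a vertex or an edge of $K\in\ccK$, viewed as a simplex. It is {\sl dominated} by a vertex $z\notin\alpha$ if $\beta\cup\{z\}\in K$ for every simplex $\beta$ of $K$ containing $\alpha$. To {\sl delete} $\alpha$ is to remove all simplices containing it; the result is denoted by $K-\alpha$. We write $K\redd L$ if $L$ is obtained from $K$ by successive deletions of dominated vertices and dominated edges.
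\end{definition}

Suppose that $K=\Delta(G)$. Then $K-\alpha=\Delta(G-\alpha)$, where $G-\alpha$ is the usual deletion of a vertex or an edge from a graph, so these deletions preserve flagness. Moreover, the union of the cliques containing $\alpha$ is $\bigcap_{x\in\alpha}N_G[x]$, so $z\notin\alpha$ dominates $\alpha$ if, and only if,
\begin{equation}\label{crit}
\bigcap_{x\in\alpha}N_G[x]\subseteq N_G[z].
\end{equation}
For a vertex, this is domination in the graph $G$.

\subsection{Properties}

\begin{lemma}\label{d_collapse}
Let $K,L\in\ccK$. If $K\redd L$, then $K\searrow L$.
\end{lemma}

\begin{proof}
Let $z$ dominate $\alpha$. The simplices containing $\alpha$ fall into pairs $\beta$, $\beta\cup\{z\}$ with $z\notin\beta$. Remove these pairs by decreasing $|\beta|$. When the turn of $\beta$ comes, $\beta\cup\{z\}$ is the only remaining simplex strictly containing it, so each removal is an elementary collapse.
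\end{proof}

\begin{lemma}\label{d_s}
Let $G,H\in\ccG$. If $\Delta(G)\redd\Delta(H)$, then $[G]_s=[H]_s$.
\end{lemma}

\begin{proof}
The intermediate complexes are flag, so it is enough to treat one deletion. A dominated vertex is s-dismantlable, its open neighborhood being a cone.

Let the edge $xy$ be dominated by $z$. Add a vertex $x'$ with open neighborhood $N_G[x]\setminus\{y\}$, which is a cone on $x$. The open neighborhood of $x$ is now $N_G(x)\cup\{x'\}$. In this graph $y$ is not adjacent to $x'$, hence is dominated by $z$ by (\ref{crit}), and the deletion of $y$ leaves a cone on $x'$. So $x$ has become s-dismantlable. Deleting it gives $G-xy$, with $x'$ in place of $x$.
\end{proof}

\section{Relation between s-homotopy and simple-homotopy}\label{sec_main}

\subsection{From graphs to complexes}

\begin{proposition}\label{GK}
If $g$ is s-dismantlable in $G$, then $\Delta(G)\redd\Delta(G-g)$.
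\end{proposition}

\begin{proof}
We use induction on $|N_G(g)|$. If $g$ has a single neighbor, this neighbor dominates it. Otherwise, let $x$ be the first vertex deleted in a dismantling of $N_G(g)$, and let $z$ dominate $x$ in $N_G(g)$. By (\ref{crit}), $z$ dominates the edge $gx$. After this edge is deleted, the open neighborhood of $g$ is the smaller dismantlable graph $N_G(g)-x$.
\end{proof}

\subsection{From complexes to graphs}

\begin{proposition}\label{KG}
Let $K,L\in\ccK$. If $K\searrow L$, then $K'\redd L'$.
\end{proposition}

\begin{proof}
We may assume that $L$ results from the elementary collapse of $\tau$ and $\sigma=\tau\cup\{a\}$. We work in $\Gamma(K)$, using (\ref{crit}). All neighbors of $\sigma$ or of $\tau$ are faces of $\sigma$. In particular the vertex $\tau$ is dominated by $\sigma$, and we delete it.

Next, delete the edges $\{\rho,\sigma\}$ with $\rho\subsetneq\tau$, by decreasing $|\rho|$. Each is dominated in its turn by $\rho\cup\{a\}$. Indeed, a common neighbor of $\rho$ and $\sigma$ is either contained in $\rho$, or strictly contains $\rho$; in the second case it contains $a$, since it is still joined to $\sigma$. So it is comparable with $\rho\cup\{a\}$, as are $\rho$ and $\sigma$, and no edge at $\rho\cup\{a\}$ has been deleted.

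All remaining neighbors of $\sigma$ contain $a$, so $\sigma$ is now dominated by $\{a\}$. Its deletion leaves $\Gamma(L)$.
\end{proof}

\subsection{Unions and barycentric subdivision}\label{sec_bd}

\begin{definition}
For $K\in\ccK$, let $U(K)$ be the complex whose vertices are the simplices of $K$ and whose simplices are the families $\{\sigma_0,\ldots,\sigma_k\}$ with $\sigma_0\cup\cdots\cup\sigma_k\in K$.
\end{definition}

The complex $U(K)$ contains $K$, as the subcomplex induced by the singletons. It also contains $K'$, because the union of a chain is its largest member.

\begin{proposition}\label{union}
For every $K\in\ccK$, we have $U(K)\redd K$ and $U(K)\redd K'$.
\end{proposition}

\begin{proof}
If $v\in\sigma$, adding $\{v\}$ to a family which contains $\sigma$ does not change its union. So the vertices $\sigma$ with $|\sigma|\geq2$ can be deleted in any order, each being dominated by a singleton. This leaves $K$.

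Starting again from $U(K)$, call an edge $\{\sigma,\tau\}$ {\sl bad} if $\sigma$ and $\tau$ are incomparable. The simplices containing no bad edge are the chains, so the deletion of all bad edges leaves $K'$. Delete them by increasing $|\sigma\cup\tau|$, breaking ties arbitrarily. We claim that, when its turn comes, $\{\sigma,\tau\}$ is dominated by the vertex $\mu=\sigma\cup\tau$, which differs from $\sigma$ and $\tau$.

Let $F$ be a remaining simplex which contains $\sigma$ and $\tau$. The family $F\cup\{\mu\}$ has the same union as $F$, so it is a simplex of $U(K)$. Every bad edge $\{\rho,\mu\}$ satisfies $|\rho\cup\mu|>|\mu|$, so no edge at $\mu$ has been deleted yet. Hence $F\cup\{\mu\}$ contains no deleted edge, and it too remains.
\end{proof}

\begin{example}
If $K$ is the full triangle $abc$, then $U(K)$ is a simplex with $7$ vertices and $21$ edges. We first delete $\{a,b\}$, $\{a,c\}$ and $\{b,c\}$, dominated by $ab$, $ac$ and $bc$ respectively. We then delete the six edges of the types $\{a,bc\}$ and $\{ab,ac\}$, all dominated by $abc$. The $12$ edges which are left are those of $K'$.
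\end{example}

\begin{corollary}\label{bd}
For all $K\in\ccK$ and $G\in\ccG$, we have $[K]_s=[K']_s$ and $[G]_s=[\Gamma(\Delta(G))]_s$.
\end{corollary}

\begin{proof}
The first equality follows from Proposition \ref{union} and Lemma \ref{d_collapse}. For the second, note that $U(\Delta(G))$ is flag: if the pairwise unions of some cliques are cliques, so is their whole union. By Proposition \ref{union} and Lemma \ref{d_s}, its 1-skeleton has the s-homotopy type of $G$ and also that of $\Gamma(\Delta(G))$.
\end{proof}

\subsection{Correspondence of the two homotopy types}

\begin{theorem}[{Boulet, Fieux and Jouve \cite[Theorem 2.10]{bfj}}]\label{main}
Let $G,H\in\ccG$ and $K,L\in\ccK$. Then:
\begin{enumerate}
\item $[G]_s=[H]_s\iff[\Delta(G)]_s=[\Delta(H)]_s$.
\item $[K]_s=[L]_s\iff[\Gamma(K)]_s=[\Gamma(L)]_s$.
\end{enumerate}
\end{theorem}

\begin{proof}
$\Longrightarrow$: In part 1, apply Proposition \ref{GK} and Lemma \ref{d_collapse} to each addition or deletion of a vertex. In part 2, apply Proposition \ref{KG} and Lemma \ref{d_s} to each elementary collapse or expansion.

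$\Longleftarrow$: By the implications just proved, $[\Delta(G)]_s=[\Delta(H)]_s$ gives $[\Gamma(\Delta(G))]_s=[\Gamma(\Delta(H))]_s$, and $[\Gamma(K)]_s=[\Gamma(L)]_s$ gives $[K']_s=[L']_s$. In both cases Corollary \ref{bd} concludes.
\end{proof}

\begin{remark}
The proof shows a little more. By Propositions \ref{KG} and \ref{union}, two complexes of the same simple-homotopy type are connected by deletions of dominated vertices and edges and by the inverse operations. If the two complexes are flag, all intermediate complexes can be taken flag. In that case the proof of Proposition \ref{GK} allows us to use only dominated edges and vertices of degree one.
\end{remark}

\section{Relation with earlier arguments}\label{sec_rel}

The deduction of Theorem \ref{main} from the two direct implications and Corollary \ref{bd} is the one in \cite{bfj}, and we claim no new idea for the direct implications. Lemma \ref{d_collapse} and Proposition \ref{GK} are standard. Proposition \ref{KG} is the argument of \cite[Lemma 2.5 and Proposition 2.6]{bfj}, written with edges. The duplication of a vertex in Lemma \ref{d_s} comes from \cite[Lemma 1.6]{bfj} (see also \cite[Lemma 3.4]{cyy}); we need only its easiest case, for which no result on suspensions is required.

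The difference lies in Corollary \ref{bd}. In \cite[Proposition 2.9]{bfj}, its second equality is obtained by numbering the vertices of $G$, building on the vertices and the cliques of $G$ a cylinder whose edges depend on this numbering, and then computing and dismantling the neighborhood of each original vertex in turn. A similar cylinder is used for complexes in \cite{dm}. The first equality is taken separately from \cite{cohen}. Here both equalities come from Proposition \ref{union}. Its proof needs no numbering and no description of the intermediate neighborhoods, because the dominating vertex has not yet lost any edge when it is used.

Another route is through edge subdivisions, which Knill (\cite{knill}) uses for the graph homotopy of \cite{cyy}. It requires knowing that some sequence of edge subdivisions produces the barycentric subdivision. This is proved by Lutz and Nevo with a backtracking algorithm (\cite[Proposition 3.1]{ln}), and by Avramidi, Okun and Schreve with an induction which inserts new steps into a previously constructed sequence (\cite[Lemma 4.11]{aos}). In $U(K)$ all barycenters are present from the start, and it is enough to sort the bad edges by size.

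Two earlier constructions are close to Proposition \ref{union}. First, $U(K)$ is Kozlov's complex of sets bounded from below, for the opposite of the face lattice of $K$, and the collapse $U(K)\searrow K'$ is a case of \cite[Theorem 6.4]{kozlov}. That theorem is proved with an acyclic matching on simplices and does not assert that one can pass through flag complexes, which is what Theorem \ref{main} requires. Second, the deletion of edges between incomparable simplices appears in \cite[Theorem 2]{knill}, where the starting point is the intersection graph of the simplices of a complex which is already a barycentric subdivision. To our knowledge, what is new here is that the bad edges of $U(K)$, sorted by the size of their union, are successively dominated, and that this fact yields the theorem.

\end{document}
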